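\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ad}{\mathrm{ad}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{dof}{Definition}

\begin{document}
\begin{center}
{\LARGE A short proof that twistor spinors are Killing\\[4pt]
vector fields in Riemannian supergeometry}
\vskip 0.5 true cm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Alekseevsky, Cort\'es, Devchand and Semmelmann attached to a pseudo
Riemannian spin manifold a supermanifold $M$ with a $G$-structure, and to a
spinor field $s$ an odd vector field $X_s$ on $M$. They showed that $X_s$
preserves the $G$-structure exactly when $s$ is a twistor spinor. We prove
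this without computing any components. The Lie derivative along $X_s$ is the
bundle endomorphism $1\otimes X_s-\nabla s\otimes 1$. Its first term imposes
no condition, and its second term lies in the structure algebra if and only
if the twistor equation holds. The same formula settles all frame fields of
the $G$-structure at once.
\end{abstract}

\section{Background from supergeometry}
This section fixes the notions in which the theorem of \cite{ACDS} is stated.
General accounts can be found in \cite{K2} and \cite{L}. The parity of a
homogeneous element $x$ is written $|x|$.

\bigskip\noindent
1.1 {\bf Supermanifold/vector field.}
A real vector bundle $S$ of rank $n$ over an $m$-dimensional manifold $M_0$
determines the supermanifold $M=M(S)=(M_0,\cA)$, where $\cA$ is the sheaf of
sections of $\wedge S$. The {\bf vector fields} on $M$ are the graded
derivations of $\cA$. They form a sheaf $\cT_M$, whose bracket
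$\ad_XY=[X,Y]$ is the supercommutator. We regard $\cT_M$ as a right
$\cA$-module by $Y\cdot f:=(-1)^{|Y||f|}fY$. The Leibniz rule then reads
\begin{equation}\label{leibnizEqu}
[X,Y\cdot f]=[X,Y]\cdot f+(-1)^{|X||Y|}\,Y\cdot X(f)\,.
\end{equation}
Coordinates $x^i$ on $M_0$ and a local frame $\theta_j$ of $S$ give a local
basis $\partial/\partial x^i$, $\partial/\partial\theta_j$ of this module.

\bigskip\noindent
1.2 {\bf Frame field/linear supergroup.}
A {\bf frame field} over an open set $U\subset M_0$ is a basis
$E=(E_1,\ldots,E_{m+n})$ of $\cT_M(U)$ in which $m$ even vector fields are
followed by $n$ odd ones. We put $L_XE:=([X,E_1],\ldots,[X,E_{m+n}])$.

Square matrices over $\cA(U)$ multiply such tuples from the right. They are
the endomorphisms of the right module $\R^{m|n}\otimes\cA(U)$, and they are
identified with $\mathfrak{gl}_{m|n}\otimes\cA(U)$ by letting functions act
by left multiplication. Here and below, tensor products of operators obey
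the usual sign rule
\[ (T\otimes F)(w\otimes f)=(-1)^{|F||w|}\,Tw\otimes Ff\,. \]
A super Lie subalgebra $\fg\subset\mathfrak{gl}_{m|n}$ thus gives a super Lie
algebra of matrices $\fg\otimes\cA(U)$. The exponentials of its even elements
generate a group $G(U)$, and $G$ is the {\bf linear supergroup} of $\fg$.

\bigskip\noindent
1.3 {\bf Infinitesimal automorphism.}
A $G$-structure is specified by its sets $\cF_G(U)$ of admissible frame
fields, on which the groups $G(U)$ act.

\begin{dof}\label{autoDef}
A vector field $X$ is an {\bf infinitesimal automorphism} of $\cF_G$ if
\begin{equation}\label{killingEqu}
L_XE\in E\,(\fg\otimes\cA(U))
\end{equation}
for all open $U$ and all $E\in\cF_G(U)$.
\end{dof}

\noindent
In \cite{ACDS} the condition is imposed on a covering of $M_0$ by so-called
small open sets. This makes no difference for us, because
Theorem~\ref{mainThm} decides (\ref{killingEqu}) for each frame field
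separately, by a local condition.

\section{Supergeometry of the spinor bundle}
2.1 {\bf The tangent sheaf of M(S).}
From now on $(M_0,g_0)$ is a pseudo Riemannian spin manifold, which we may
take to be connected, and $S$ is its spinor bundle. We write $\rho$ for
Clifford multiplication and $\nabla$ for the Levi-Civita connection on $S$
and $\wedge S$. The letter $v$ stands for a vector, and $s,t,u$ stand for
spinors. Let $g_1$ be a parallel non-degenerate bilinear form on $S$ which is
{\bf suitable}: $g_1$ is symmetric or skew symmetric, and $g_1(\rho(v)t,u)$
is symmetric in $t$ and $u$. (See \cite{A-C} for the classification of such
forms.) Put $g=g_0+g_1$ on the graded bundle $V=TM_0+S$, and identify $V$
with $V^*$ by $w\mapsto w^*=g(w,\cdot)$.

Interior multiplication by $s^*$ is an odd vector field $X_s$ on $M=M(S)$,
and $\nabla_v$ is an even one. Put $\iota(v+u):=\nabla_v+X_u$. Then
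$w\otimes f\mapsto\iota(w)\cdot f$ is an isomorphism
\begin{equation}\label{tangentEqu}
\Gamma(U,V\otimes\wedge S)\cong\cT_M(U)\,.
\end{equation}
Indeed, locally the $\partial/\partial\theta_j$ are the fields $X_u$ for $u$
in a frame of $S$, and $\nabla_{\partial/\partial x^i}$ differs from
$\partial/\partial x^i$ by an $\cA$-linear combination of them.

We view a map $TM_0\to S$ as an odd endomorphism of $V$ which vanishes on
$S$. The whole proof is a comparison of two such endomorphisms:
\[ \nabla s: v\mapsto\nabla_vs \qquad\mbox{and}\qquad
   \rho_t: v\mapsto\rho(v)t\,. \]

\medskip\noindent
2.2 {\bf The structure algebra.}
The bundle $\fp=\mathfrak{spin}(TM_0)+V$ of Poincar\'e super Lie algebras is
defined by the natural action of $\mathfrak{spin}(TM_0)$ and by
\[ [TM_0,V]=0\,,\qquad [S,S]\subset TM_0\,,\qquad
   g_0(v,[t,u])=g_1(\rho(v)t,u)\,. \]
Since $V$ is an ideal, the coadjoint representation induces a representation
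$\alpha$ of $\fp$ on $V^*\cong V$, namely
$\alpha(x)\xi=-(-1)^{|x||\xi|}\,\xi\circ\ad_x|_V$.

\begin{prop}\label{oddProp}
The odd elements of $\alpha(\fp)$ are the endomorphisms $\rho_t$, $t\in S$.
\end{prop}

\noindent
{\bf Proof:} The odd part is $\alpha(S)$. As $\ad_t$ maps $V$ into $TM_0$, we
have $\alpha(t)u^*=0$. The form $\alpha(t)v^*$ vanishes on $TM_0$, and its
value on $u$ is $-g_0(v,[t,u])=-(\rho(v)t)^*(u)$. Hence $\alpha(t)=-\rho_t$.
$\Box$

\bigskip\noindent
2.3 {\bf The G-structure.}
Choose a frame of $V$ at one point, with orthonormal even part. Let $P$ be
the bundle of frames obtained from it by parallel transport and by the action
of the connected spin group. Both operations preserve $g_0$, $g_1$ and
$\rho$. So all frames in $P$ represent $\alpha(\fp)$ by one and the same
matrix algebra $\fg\subset\mathfrak{gl}_{m|n}$. Apart from the existence of
local sections, this is the only property of $P$ that we use. With $G$ the
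linear supergroup of $\fg$, the $G$-structure of \cite[2.3]{ACDS} is
\[ \cF_G(U)=\{\,\iota(b)\gamma\mid b\in\Gamma(U,P),\ \gamma\in G(U)\,\}\,. \]

\begin{dof}
The infinitesimal automorphisms of $\cF_G$ are the {\bf Killing vector
fields} of $(M,g)$.
\end{dof}

\medskip\noindent
2.4 {\bf The Killing equation is the twistor equation.}

\begin{dof}
A spinor field $s$ is a {\bf twistor spinor} if $\nabla s=\rho_t$ for some
spinor field $t$. It is a {\bf Killing spinor} if one can take $t=\lambda s$
with $\lambda\in\R$.
\end{dof}

\noindent
The bundle map $t\mapsto\rho_t$ is injective, because $\rho(v)$ is invertible
for non-null $v$. So it is enough that $t$ exists at each point: it is then
unique and smooth. The following is Theorem~2 of \cite{ACDS}, together with a
version for a single frame field.

\begin{thm}\label{mainThm}
Let $(M_0,g_0)$ be a pseudo Riemannian spin manifold, $g_1$ a parallel
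non-degenerate suitable form on its spinor bundle, and $s$ a spinor field.
Then $X_s$ is a Killing vector field of $(M,g)$ if and only if $s$ is a
twistor spinor. More precisely, for any one $E\in\cF_G(U)$, condition
(\ref{killingEqu}) holds for $X=X_s$ if and only if $s|_U$ is a twistor
spinor.
\end{thm}

\begin{cor}
If $s$ is a Killing spinor, then $X_s$ is a Killing vector field.
\end{cor}

\noindent
The operator $X_s$ is linear over $C^\infty(M_0)$. Hence $1\otimes X_s$ is a
well defined endomorphism of the finite rank bundle $V\otimes\wedge S$.

\begin{lemma}\label{adLemma}
Under the isomorphism (\ref{tangentEqu}),
\[ \ad_{X_s}=1\otimes X_s-\nabla s\otimes 1\,. \]
\end{lemma}

\noindent
{\bf Proof:} Interior multiplications anticommute, so $[X_s,X_u]=0$. Since
$g_1$ is parallel, the pairing $(s,f)\mapsto X_sf$ obeys the product rule
$\nabla_v(X_sf)=X_{\nabla_vs}f+X_s\nabla_vf$. Together these say that
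$[X_s,\iota(w)]=-\iota((\nabla s)w)$ for every section $w$ of $V$. Now apply
(\ref{leibnizEqu}) to $\iota(w)\cdot f$. $\Box$

\medskip\noindent
{\bf Proof (of Theorem \ref{mainThm}):}
Let $E=\iota(b)\gamma$, and trivialise $V|_U$ by $b$. Then
$\cT_M(U)=\R^{m|n}\otimes\cA(U)$, and $E$ is the image of the standard basis
under $\gamma$. Write
\[ \partial=1\otimes X_s\,,\qquad N=\nabla s\otimes 1\,,\qquad
   \fG=\fg\otimes\cA(U)\,. \]

We have $[\partial,\fG]\subset\fG$, because
$[\partial,T\otimes f]=(-1)^{|T|}\,T\otimes X_s(f)$. So for
$Z\in\R\partial+\fG$ and even $Y\in\fG$, all terms after the first in
\[ e^{-Y}Ze^{Y}=Z+[Z,Y]+\tfrac{1}{2}[[Z,Y],Y]+\cdots \]
lie in $\fG$. Their sum does too, since the series is taken in finite
dimensional fibres and $\fG$ consists of the sections of the subbundle
$\fg\otimes\wedge S$. As $\gamma$ is a product of such exponentials,
\begin{equation}\label{gaugeEqu}
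\gamma^{-1}\fG\gamma=\fG \qquad\mbox{and}\qquad
K:=\gamma^{-1}\partial\gamma-\partial\in\fG\,.
\end{equation}

By Lemma~\ref{adLemma},
$\ad_{X_s}\circ\gamma=\gamma\circ(\partial+K-\gamma^{-1}N\gamma)$. Evaluating
on the standard basis, which $\partial$ annihilates, gives
\[ L_{X_s}E=E\,(K-\gamma^{-1}N\gamma)\,. \]
Since $E$ is a basis, (\ref{gaugeEqu}) shows that (\ref{killingEqu}) is
equivalent to $N\in\fG$. The entries of $N$ are ordinary functions, so this
means that the odd endomorphism $\nabla s$ belongs to $\alpha(\fp)$ at every
point of $U$. By Proposition~\ref{oddProp}, that is the twistor equation on
$U$. The global statement follows, as $P$ has a section near every point.
$\Box$

\medskip\noindent
{\bf Remark 1:} The theorem is quoted in \cite{Kl} and \cite{G}, but the only
earlier proof known to us is the original one. The two proofs share their
geometric input, the commutation relations reproved in Lemma~\ref{adLemma}.
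These are due to \cite[Lemma~1]{ACDS}; they also appear, together with
(\ref{tangentEqu}), in \cite[1.2]{Kl}. In \cite{ACDS} the structure algebra
is then written out in block matrices with respect to dual bases
(Propositions 8 and 9 there) and matched with $L_{X_s}E$ entry by entry. The
matrix description and the matching are replaced here by the identities
$\alpha(t)=-\rho_t$ and $\ad_{X_s}=\partial-N$. Moreover, the computation in
\cite{ACDS} concerns the frame fields with $\gamma=1$. For those our proof is
the single line $L_{X_s}E=-EN$, and (\ref{gaugeEqu}) is needed only for the
remaining frame fields, which are left implicit there. The series argument is
the usual one for gauge transformations. The splitting of a Lie derivative
into a derivative of coefficients and a tensor is modelled on Kostant's
operator $A_X=L_X-\nabla_X$ \cite{K1}.

\medskip\noindent
{\bf Remark 2:} The particular algebra $\fg$ enters only through
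Proposition~\ref{oddProp}. For any linear super Lie algebra, the same proof
shows that (\ref{killingEqu}) holds for $X_s$ if and only if the matrix of
$\nabla s$ takes values in that algebra. Suppose for instance that $g_1$ is
skew symmetric, and take the orthosymplectic algebra of $g$. It contains no
non-zero map $T:TM_0\to S$, since $g(Tv,u)=\pm g(v,Tu)=0$. The condition
becomes $\nabla s=0$, in agreement with \cite[Lemma~3.13]{G}.

\end{document}
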